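\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^N}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of uniqueness and nondegeneracy\\ for slightly subcritical fractional problems\\ in symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of De Marchis, Ianni, and Salda\~na: if a smooth bounded domain $\Omega\subset\rn$ is symmetric and convex in each coordinate direction and $p$ is slightly below the critical exponent, then the problem
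\[
(-\Delta)^s u=u^p\quad\text{in }\Omega,\qquad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\rn\setminus\Omega,
\]
has exactly one solution, and this solution is nondegenerate. Both conclusions follow from one eigenvalue inequality, which we obtain by comparing a solution with its dilations. The only asymptotic estimate needed is that a rescaled solution lies below twice the standard bubble, and we prove it by a truncation argument.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the fractional Lane--Emden problem
\begin{equation}\label{P}
(-\Delta)^s u=u^p\quad\text{in }\Omega,\qquad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\rn\setminus\Omega.
\end{equation}
Here $N\ge2$, $s\in(0,1)$, the set $\Omega\subset\rn$ is open, bounded, and smooth, $1<p<p_*:=\frac{N+2s}{N-2s}$, and
\[
(-\Delta)^su(x):=c_{N,s}\,P.V.\int_{\rn}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy
\]
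is the operator with Fourier symbol $|\xi|^{2s}$. Solutions are weak solutions in $\cH^s_0(\Omega)$, whose norm $\|\cdot\|$ is recalled in Section~\ref{sec:pre}. A solution $u$ is \emph{nondegenerate} if the equation $(-\Delta)^s\varphi=pu^{p-1}\varphi$ in $\Omega$ has no nonzero solution $\varphi\in\cH^s_0(\Omega)$.

Since \eqref{P} can have several solutions, a uniqueness result needs some hypothesis on $\Omega$. As in \cite{DMIS}, a domain is of Gidas--Ni--Nirenberg (GNN) type if, for each $i=1,\dots,N$,
\begin{itemize}
\item[\emph{(H1)}] its intersection with every line parallel to the $x_i$-axis is convex;
\item[\emph{(H2)}] it is invariant under the reflection $x_i\mapsto-x_i$.
\end{itemize}
The purpose of this paper is to give a simpler proof of the following result of De Marchis, Ianni, and Salda\~na \cite[Theorem 1.1]{DMIS}.

\begin{theorem}\label{thm:main}
For every $N\ge2$, every $s\in(0,1)$, and every smooth bounded domain $\Omega\subset\rn$ of GNN type, there is $p_0=p_0(N,s,\Omega)\in(1,p_*)$ with the following property. If $p_0<p<p_*$, then \eqref{P} has exactly one solution, and this solution is nondegenerate.
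\end{theorem}

The proof in \cite{DMIS} first shows that all solutions have low energy, using the theory of isolated simple blow-up points. It then determines their exact blow-up rate and boundary profile. Finally, it performs two further blow-up analyses, one for the difference of two solutions and one for the linearized equation.

We never compare two solutions. Instead, we attach to a solution $u$ the number
\begin{equation}\label{mu2}
\mu_2(u):=\min\left\{\frac{\|\varphi\|^2}{\int_\Omega u^{p-1}\varphi^2}\ :\ \varphi\in\cH^s_0(\Omega)\setminus\{0\},\ \int_\Omega u^p\varphi=0\right\}.
\end{equation}
It is the second eigenvalue of the problem
\begin{equation}\label{eig}
(-\Delta)^s\varphi=\mu\,u^{p-1}\varphi\quad\text{in }\Omega,\qquad\varphi\in\cH^s_0(\Omega),
\end{equation}
whose first eigenvalue is $1$, with eigenfunction $u$. The proof of Theorem~\ref{thm:main} consists of
\begin{itemize}
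\item[$i)$] showing that every solution satisfies $\mu_2(u)>p$ when $p$ is close to $p_*$;
\item[$ii)$] deducing uniqueness and nondegeneracy from this inequality.
\end{itemize}
These steps are the next two theorems, which together give Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:gap}
Let $\Omega$ be a smooth bounded domain of GNN type. There is $p_0\in(1,p_*)$ such that $\mu_2(u)>p$ for every $p\in(p_0,p_*)$ and every solution $u$ of \eqref{P}.
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $\Omega$ be a smooth bounded open set and let $p\in(1,p_*)$. If $\mu_2(u)>p$ for every solution $u$ of \eqref{P}, then \eqref{P} has exactly one solution, and it is nondegenerate.
\end{theorem}

Theorem~\ref{thm:crit} is a connectedness statement. Every solution attracts nearby orbits of a normalized iteration, and the basins of attraction partition a connected set. Theorem~\ref{thm:gap} only requires us to find the signs of a few integrals, so a rough description of the solutions is enough. Let
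\begin{equation}\label{U}
U(x):=(1+\tau_{N,s}|x|^2)^{-\frac{N-2s}{2}}
\end{equation}
be the standard bubble, with $\tau_{N,s}>0$ chosen so that $(-\Delta)^sU=U^{p_*}$ in $\rn$.

\begin{theorem}\label{thm:bound}
Let $\Omega$ be a smooth bounded domain of GNN type, let $p_n\in(1,p_*)$ converge to $p_*$, and let $u_n$ solve \eqref{P} with $p=p_n$. Set
\begin{equation}\label{vn}
L_n:=\|u_n\|_\infty^{\frac{p_n-1}{2s}},\qquad v_n(x):=\frac{u_n(x/L_n)}{\|u_n\|_\infty}.
\end{equation}
Then $L_n\to\infty$, $v_n\to U$ locally uniformly, and $v_n\le2U$ in $\rn$ for all large $n$.
\end{theorem}

To prove the bound, we look at the first radius where it fails and truncate the nonlinearity at the corresponding height. Solutions decrease along rays from the origin, and this one fact controls both the tail and the gradient terms. The scale invariance of the Riesz energy then gives a contradiction.

Apart from basic linear theory, we quote four classical results: symmetry of solutions, nonexistence at $p=p_*$ in star-shaped domains, the classification of bubbles, and the spectrum of the Riesz kernel on the sphere. All four are stated below, and no result of \cite{DMIS} is used. The argument needs no extension to $\R^{N+1}_+$, theory of isolated simple blow-up points, Kelvin transform, boundary estimates for the Green's function, Robin function, or blow-up rate. We do not reprove the sharp asymptotics in general open sets of \cite[Theorem 1.3]{DMIS}, which are a separate result of that paper.

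\subsection*{Previously known results}

For the Laplacian, Theorem~\ref{thm:main} is due to Grossi \cite{G00}. For $s\in(0,1)$, uniqueness and nondegeneracy are known when $p$ is close to $1$ and, in several cases, when $s$ is close to $1$ \cite{DIS23}. They are also known in an interval \cite{FW} and for ground states in a ball \cite{FW2,DP}. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the one in \cite{DMIS}.

Several of our ingredients have earlier sources. The reduction of an even solution of the linearized problem to the dilation mode $Z$ of the bubble, and the role of the sign of $\int U^{p_*-1}Z$, are taken from \cite{G00,DMIS}. For $s=1$, the eigenvalues of \eqref{eig} at a concentrating solution were studied by Grossi and Pacella \cite{GP}, and testing the linearized equation with the generator of dilations is classical \cite{Lin,DGP}. In Theorem~\ref{thm:gap} we use finite dilations and the Poisson formula in place of the boundary Pohozaev identities of \cite{DMIS}.

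A bound $v_n\le CU$ for low energy solutions is proved in \cite{DMIS}, following Han \cite{Han}. The obstruction behind Theorem~\ref{thm:bound} is that a bubble cannot sit on a positive harmonic background. It goes back to Schoen and Li (see \cite{Li}), and to Jin, Li, and Xiong in the fractional case \cite{JLX14,JLX17}. Our identity \eqref{poho} is a form of the integral Pohozaev identity in \cite[Proposition 2.15]{JLX17}. What we add is the truncation, which leads to this obstruction directly.

The exclusion of odd eigenfunctions in Lemma~\ref{lem:odd} is the Picone argument given by Fall and Weth \cite{FW} for the ball; see \cite[Theorem 1.2]{DIS24} for a related result in symmetric domains. Finally, deriving uniqueness from spectral information on all solutions is a known strategy \cite{Lin,DGP,DGIP}, usually carried out by continuation or degree theory. The iteration we use instead is a variant of Petviashvili's method, whose convergence is studied in \cite{PS,OSSS}.

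\medskip

Section~\ref{sec:pre} contains the linear tools, and Section~\ref{sec:prop} the basic properties of solutions. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:asy}, and Theorems~\ref{thm:gap} and~\ref{thm:crit} in Section~\ref{sec:uniq}.

\section{Notations and preliminaries}\label{sec:pre}

Let $B_r$ be the open ball of radius $r$ centered at $0$. Integrals with no specified domain are over $\rn$. We write $C,c$ for positive constants which may change from line to line and never depend on $n$. For a smooth bounded open set $D$, the space $\cH^s_0(D):=\{w\in H^s(\rn):w=0\text{ in }\rn\setminus D\}$ is a Hilbert space with
\[
[w,\phi]_s:=\frac{c_{N,s}}2\iint\frac{(w(x)-w(y))(\phi(x)-\phi(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad\|w\|^2:=[w,w]_s.
\]
It embeds compactly in $L^{q}(D)$ for $1\le q<p_*+1$. We also use the weight
\[
\omega(x):=(1+|x|)^{-N-s}.
\]

\subsection{Green operator and \texorpdfstring{$s$}{s}-harmonic functions}

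For bounded $F$, let $G_DF\in\cH^s_0(D)$ be the weak solution of $(-\Delta)^sw=F$ in $D$. Let $IF:=\Phi*F$ be the Riesz potential, where $\Phi(x)=a_{N,s}|x|^{2s-N}$ is the fundamental solution. Equations for bounded functions are understood in the sense of distributions. The following facts are standard; see \cite[Propositions 1.1 and 2.3, Claim 2.8, Lemma 3.2]{RS1} for (a) and (b), and \cite{Landkof,Sil} for (c).

\begin{lemma}\label{lem:lin}
Let $D$ be a smooth bounded open set.
\begin{itemize}
\item[(a)] The operator $G_D$ is symmetric in $L^2(D)$, and
\[
\|G_DF\|_{C^s(\rn)}\le C(D)\|F\|_\infty,\qquad\|G_DF\|_\infty\le C(\diam D)^{2s}\|F\|_\infty.
\]
If $F\ge0$ and $F\not\equiv0$ in $D$, then $G_DF\ge c\dist(\cdot,\partial D)^s$ in $D$ for some $c=c(D,F)>0$.
\item[(b)] If $h$ is bounded in $\rn$ and $(-\Delta)^sh=g$ in $B_{2R}$, then
\[
[h]_{C^s(B_R)}\le CR^{-s}\left(\|h\|_\infty+R^{2s}\|g\|_{L^\infty(B_{2R})}\right).
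\]
In particular, a bounded function which is $s$-harmonic in $\rn$ is constant.
\item[(c)] Let $h$ be bounded and continuous in $\rn$ and $s$-harmonic in $D$. Then $\inf_{\rn\setminus D}h\le h\le\sup_{\rn\setminus D}h$. If $\overline{B_\rho}\subset D$ and $x\in B_\rho$, then
\[
h(x)=\int_{|y|>\rho}P_\rho(x,y)h(y)\,dy,\qquad P_\rho(x,y):=C_{N,s}\left(\frac{\rho^2-|x|^2}{|y|^2-\rho^2}\right)^s\frac1{|x-y|^N}.
\]
\end{itemize}
\end{lemma}

If $F$ is bounded and vanishes outside $D$, then $IF-G_DF$ is $s$-harmonic in $D$ and equals $IF$ outside $D$. Hence
\begin{equation}\label{GI}
|G_DF|\le G_D|F|\le I|F|\qquad\text{and}\qquad\|IF-G_DF\|_\infty\le\sup_{\rn\setminus D}|IF|.
\end{equation}

The next lemma says that, when integrated against $\omega$, a nonnegative $s$-harmonic function in a large domain behaves like a constant.

\begin{lemma}\label{lem:harnack}
Assume $0\in\Omega$. There is $C=C(N,s,\Omega)$ such that, for every $L\ge1$ and every bounded continuous $b:\rn\to[0,\infty)$ which is $s$-harmonic in $L\Omega$,
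\[
\int_{L\Omega}|b-b(0)|\,\omega\le CL^{-s}\,b(0).
\]
\end{lemma}

\begin{proof}
Fix $\rho_0>0$ with $B_{3\rho_0}\subset\Omega$, and let $\rho:=\rho_0L$. For $|x|\le\rho$ and $|y|>2\rho$ we have $P_{2\rho}(x,y)/P_{2\rho}(0,y)=1+O(|x|/\rho)$. Since $b\ge0$, it follows that $|b(x)-b(0)|\le Cb(0)|x|/\rho$ in $B_\rho$. Moreover, $P_\rho(0,y)\ge c\rho^{-N}$ for $y\in L\Omega\setminus\overline{B_\rho}$, so that $\int_{L\Omega\setminus B_\rho}b\le C\rho^Nb(0)$. Therefore
\[
\int_{L\Omega}|b-b(0)|\,\omega\le Cb(0)\left(\frac1\rho\int_{B_\rho}|x|^{1-N-s}\,dx+\rho^{-N-s}\rho^N\right)\le C\rho^{-s}b(0).\qedhere
\]
\end{proof}

\subsection{A scaling identity}

Let $\cA f:=x\cdot\nabla f+\frac{N+2s}2f$. If $f$ is Lipschitz and has compact support, then
\begin{equation}\label{poho}
\int\cA f=-\frac{N-2s}2\int f\qquad\text{and}\qquad\int(If)\,\cA f=0.
\end{equation}
The first identity is an integration by parts. For the second, let $f_t(x):=t^{\frac{N+2s}2}f(tx)$. A change of variables shows that $\int f_t\,If_t$ does not depend on $t>0$, and its derivative at $t=1$ is $2\int(If)\,\cA f$.

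\subsection{Bubble and limit problem}

The bubble satisfies $U=I(U^{p_*})$. Let
\[
Z:=x\cdot\nabla U+\frac{N-2s}2U=\frac{N-2s}2\,\frac{1-\tau_{N,s}|x|^2}{1+\tau_{N,s}|x|^2}\,U.
\]
By the chain rule and an integration by parts,
\begin{equation}\label{Z}
p_*U^{p_*-1}Z=\cA(U^{p_*})\qquad\text{and}\qquad\int p_*U^{p_*-1}Z=-\frac{N-2s}2\int U^{p_*}.
\end{equation}

\begin{lemma}\label{lem:bubble}
\begin{itemize}
\item[(a)] If $V$ is continuous, $0<V\le V(0)=1$, and $V=I(V^{p_*})$, then $V=U$.
\item[(b)] Let $\psi\not\equiv0$ be continuous, with $|\psi|\le U$ and $\int U^{p_*}\psi=0$. If $\psi=\mu I(U^{p_*-1}\psi)$ for some $\mu\le p_*$, then $\mu=p_*$ and $\psi\in\operatorname{span}\{Z,\partial_1U,\dots,\partial_NU\}$.
\end{itemize}
\end{lemma}

Part (a) is a special case of the classification theorem of Chen, Li, and Ou \cite{CLO}. Part (b) is the usual computation on the sphere \cite{DDS,FL}, which we recall. Stereographic projection turns $h\mapsto U^{-1}I(U^{p_*}h)$ into the operator on $\mathbb S^N$ with kernel $c|\xi-\eta|^{2s-N}$. By the Funk--Hecke formula, its eigenvalue on spherical harmonics of degree $k$ is $\prod_{j=0}^{k-1}\frac{2j+N-2s}{2j+N+2s}$. This equals $1/p_*$ for $k=1$ and is positive and smaller for $k\ge2$. The condition $\int U^{p_*}\psi=0$ excludes $k=0$ for $h=\psi/U$, and the harmonics of degree one correspond to $Z/U$ and $\partial_iU/U$.

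We will pass to the limit by means of the following observation.

\begin{lemma}\label{lem:conv}
We have $I\omega\le CU$. Moreover, let $p_n\to p_*$, let $|F_n|\le CU^{p_n}$, and assume that $F_n\to F$ locally uniformly. Then, for large $n$, $|F_n|\le C\omega$ and $|F_n-F|\le o(1)\,\omega$ in $\rn$. In particular, $F_n\to F$ in $L^1(\rn)$ and $I|F_n-F|\le o(1)\,U$ in $\rn$.
\end{lemma}

\begin{proof}
The function $I\omega$ is bounded. For $|x|\ge1$, splitting the convolution at $|y-x|=|x|/2$ gives $I\omega(x)\le C|x|^{2s-N}+C|x|^{s-N}\le CU(x)$. For large $n$ we have $p_n(N-2s)\ge N+\frac32s$, so $|F_n|+|F|\le C(1+|x|)^{-s/2}\omega$. Together with the local uniform convergence, this gives $|F_n-F|\le o(1)\,\omega$.
\end{proof}

\section{Properties of positive solutions}\label{sec:prop}

Nonnegative weak solutions of $(-\Delta)^su=u^p$ in $\cH^s_0(\Omega)$ and eigenfunctions of \eqref{eig} are bounded \cite[Proposition 9.1]{RSV}. By Lemma~\ref{lem:lin}(a) and interior Schauder estimates, a solution $u$ of \eqref{P} and these eigenfunctions belong to $C^s(\rn)\cap C^\infty(\Omega)$. Moreover, $|\nabla u|\le C\dist(\cdot,\partial\Omega)^{s-1}$ in $\Omega$ by \cite[Corollary 1.6]{RS1}, so $u\in W^{1,1}(\rn)$.

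From here until the end of Section~\ref{sec:gap}, $\Omega$ is of GNN type. Then $0\in\Omega$ and $t\Omega\subset\Omega$ for $0<t\le1$. By the moving plane method \cite[Theorem 1.1]{JW}, every solution $u$ is even in each $x_i$ and nonincreasing in $|x_i|$. In particular,
\begin{equation}\label{ray}
u(0)=\|u\|_\infty\qquad\text{and}\qquad u\text{ is nonincreasing along rays from the origin.}
\end{equation}

\begin{lemma}\label{lem:blow}
In the setting of Theorem~\ref{thm:bound}, $L_n\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $\|u_n\|_\infty$ is bounded along a subsequence. By Lemma~\ref{lem:lin}(a), $\|u_n\|_\infty^{p_n-1}\ge c$, and a further subsequence converges uniformly to a function $u=G_\Omega(u^{p_*})$, which is nonzero and hence positive in $\Omega$. But \eqref{P} with $p=p_*$ has no bounded solution in a bounded star-shaped $C^{1,1}$ domain \cite[Corollary 1.3]{RS2}.
\end{proof}

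\begin{lemma}\label{lem:odd}
Let $u$ solve \eqref{P}. Every eigenfunction of \eqref{eig} with $\mu\le p$ is even in each variable.
\end{lemma}

\begin{proof}
We follow \cite{FW}. Since $u$ is even, the odd part of an eigenfunction solves the same equation. So it suffices to exclude an eigenfunction $\varphi\not\equiv0$ with $\mu\le p$ which is odd in, say, $x_1$.

Let $\Omega_+:=\Omega\cap\{x_1>0\}$, let $\bar y$ be the reflection of $y$ in $\{x_1=0\}$, and set
\[
K(x,y):=c_{N,s}\left(|x-y|^{-N-2s}-|x-\bar y|^{-N-2s}\right)>0\qquad\text{for }x,y\in\Omega_+.
\]
The function $W:=-\partial_1u\in L^1(\rn)\cap C^\infty(\Omega)$ is odd in $x_1$, nonnegative in $\Omega_+$, zero outside $\Omega$, and satisfies $(-\Delta)^sW=pu^{p-1}W$ in $\Omega$. It is positive in $\Omega_+$, because at a zero $x\in\Omega_+$ we would have $0=(-\Delta)^sW(x)=-\int_{\Omega_+}K(x,y)W(y)\,dy<0$.

For $\delta>0$, let $\varphi_\delta:=\operatorname{sgn}(\varphi)(|\varphi|-\delta)_+$. It is Lipschitz and odd in $x_1$, with compact support in $\Omega\setminus\{x_1=0\}$. Write $\varphi_\delta=Wq$, where $q$ is Lipschitz, even in $x_1$, and has the same support. We test the equation of $W$ with $Wq^2$ and use the identity
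\[
(\varphi_\delta(x)-\varphi_\delta(y))^2-(W(x)-W(y))\big((Wq^2)(x)-(Wq^2)(y)\big)=W(x)W(y)(q(x)-q(y))^2.
\]
In view of the parities of $W$ and $q$, this gives
\[
\|\varphi_\delta\|^2-p\int u^{p-1}\varphi_\delta^2=\int_{\Omega_+}\int_{\Omega_+}K(x,y)W(x)W(y)\left(\frac{\varphi_\delta}W(x)-\frac{\varphi_\delta}W(y)\right)^2dx\,dy.
\]
Since $\|\varphi_\delta\|\le\|\varphi\|$, the upper limit of the left side as $\delta\to0$ is at most $(\mu-p)\int u^{p-1}\varphi^2\le0$. By Fatou's lemma, $\varphi/W$ is a nonzero constant in $\Omega_+$. Hence $\partial_1u$ is bounded.

Now let $z\in\partial\Omega$ have maximal first coordinate, so that the outer normal at $z$ is $e_1$. Then $u(z-te_1)\le Ct$ for small $t>0$, whereas $u(z-te_1)\ge ct^s$ by Lemma~\ref{lem:lin}(a). This is a contradiction.
\end{proof}

\section{Asymptotic analysis}\label{sec:asy}

Let $v_n$ be as in \eqref{vn}, and set $\Omega_n:=L_n\Omega$ and $G_n:=G_{\Omega_n}$. Then
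\[
v_n=G_n(v_n^{p_n}),\qquad0\le v_n\le v_n(0)=1,
\]
and $v_n$ is nonincreasing along rays. By Lemma~\ref{lem:blow}, every ball is contained in $\Omega_n$ for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
\textbf{Step 1.} \emph{$v_n\to U$ locally uniformly.} By Lemma~\ref{lem:lin}(b), every subsequence has a further subsequence converging locally uniformly to some $V$, with $0\le V\le V(0)=1$ and $(-\Delta)^sV=V^{p_*}$ in $\rn$. For fixed $R$, we have $v_n\ge G_n(v_n^{p_n}\chi_{B_R})$, and the right side converges to $I(V^{p_*}\chi_{B_R})$ by \eqref{GI}. Letting $R\to\infty$, we get $V\ge I(V^{p_*})$.

Thus $V-I(V^{p_*})$ is bounded, nonnegative, and $s$-harmonic in $\rn$, so it is a constant $m\ge0$. If $m>0$, then $V\ge m$ and $I(V^{p_*})=\infty$, which is impossible. Hence $V=I(V^{p_*})>0$, and $V=U$ by Lemma~\ref{lem:bubble}(a).

\medskip

\textbf{Step 2.} \emph{Truncation.} Suppose that the bound $v_n\le2U$ fails along a subsequence. Let $x_n$ be a point of smallest norm at which $v_n=2U$, and set
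\[
r_n:=|x_n|,\qquad\theta_n:=v_n(x_n)=2U(x_n).
\]
By Step 1, $r_n\to\infty$. From now on we omit the index $n$. By the choice of $r$ and the monotonicity along rays,
\begin{equation}\label{first}
v\le2U\quad\text{in }B_r,\qquad v\le\theta\quad\text{in }\rn\setminus B_r.
\end{equation}
Since $\theta\le Cr^{2s-N}$ and $(N-2s)(p-1)\to4s$, we also have
\begin{equation}\label{small}
r^{2s}\theta^p=o(\theta).
\end{equation}
Split $v^p=f+g$, where
\[
f:=(v^p-\theta^p)_+,\qquad g:=\min\{v^p,\theta^p\}.
\]
The function $f$ is Lipschitz, its support is a compact subset of $\Omega_n\cap\overline{B_r}$, and $x\cdot\nabla f\le0$. Moreover, $f\le(2U)^p$ by \eqref{first}, and $f\to U^{p_*}$ locally uniformly. By Lemma~\ref{lem:conv},
\begin{equation}\label{If}
\int f\to\int U^{p_*}\qquad\text{and}\qquad If=(1+o(1))\,U\quad\text{uniformly in }\rn.
\end{equation}
Consequently, the remainder $h:=v-If$ satisfies
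\begin{equation}\label{h}
(-\Delta)^sh=g\quad\text{in }\Omega_n,\qquad0\le g\le\theta^p,\qquad h(x_n)=\left(\tfrac12+o(1)\right)\theta.
\end{equation}

\medskip

\textbf{Step 3.} \emph{The remainder is almost constant:}
\begin{equation}\label{const}
h=\left(\tfrac12+o(1)\right)\theta\qquad\text{uniformly in }\overline{B_r}.
\end{equation}
By \eqref{GI} and Lemma~\ref{lem:lin}(a), $h=G_nf-If+G_ng\le CL^{2s}\theta^p$. At $x_n$ this gives $\theta\le CL^{2s}\theta^p$, so $L/r\to\infty$ by \eqref{small}. Hence, for each fixed $k\ge2$, we have $B_{2kr}\subset\Omega_n$ for large $n$.

Outside $B_r$, both $v$ and $If$ take values in $[0,\theta]$, by \eqref{first} and \eqref{If}. So $|h|\le\theta$ there. The maximum principle for $h-G_{B_r}g$ in $B_r$ then gives $\|h\|_\infty\le\theta+Cr^{2s}\theta^p\le2\theta$. Now Lemma~\ref{lem:lin}(b) with $R=kr$ yields
\[
\osc_{\overline{B_r}}h\le Ck^{-s}\left(2\theta+k^{2s}r^{2s}\theta^p\right)=\left(Ck^{-s}+o(1)\right)\theta,
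\]
with $C$ independent of $k$. As $k$ is arbitrary, \eqref{const} follows from \eqref{h}.

\medskip

\textbf{Step 4.} \emph{Conclusion.} By the second identity in \eqref{poho}, $\int v\,\cA f=\int h\,\cA f$. We estimate the two sides.

Since $x\cdot\nabla f\le0$, we have $\int|x\cdot\nabla f|=N\int f$. Thus $\cA f$ is bounded in $L^1(\rn)$, and it vanishes outside $\overline{B_r}$. By \eqref{const}, \eqref{poho}, and \eqref{If},
\begin{equation}\label{neg}
\int h\,\cA f=\frac\theta2\int\cA f+o(\theta)=-\left(\frac{N-2s}4\int U^{p_*}+o(1)\right)\theta.
\end{equation}
On the other hand, $v\nabla f=\frac p{p+1}\nabla(v^{p+1}-\theta^{p+1})_+$, and $\frac{Np}{p+1}\le\frac{N+2s}2$ because $p\le p_*$. Therefore
\begin{align*}
\int v\,\cA f&=\frac{N+2s}2\int vf-\frac{Np}{p+1}\int(v^{p+1}-\theta^{p+1})_+\\
&\ge\frac{N+2s}2\int\left(vf-(v^{p+1}-\theta^{p+1})_+\right)=-\frac{N+2s}2\,\theta^p\int(v-\theta)_+.
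\end{align*}
By \eqref{first}, $\int(v-\theta)_+\le2\int_{B_r}U\le Cr^{2s}$. So $\int v\,\cA f\ge-o(\theta)$ by \eqref{small}, which contradicts \eqref{neg}.
\end{proof}

\section{Uniqueness and nondegeneracy in GNN type domains}\label{sec:uniq}

\subsection{The second eigenvalue}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the statement fails, there are exponents $p_n\nearrow p_*$ and corresponding solutions $u_n$ with $\mu_n:=\mu_2(u_n)\le p_n$. We use the notation of Section~\ref{sec:asy}. Take a minimizer in \eqref{mu2} and rescale it by $L_n$. This gives a continuous function $\psi_n\in\cH^s_0(\Omega_n)\setminus\{0\}$ such that
\[
\psi_n=G_nF_n,\qquad F_n:=\mu_nv_n^{p_n-1}\psi_n,\qquad\int v_n^{p_n}\psi_n=0.
\]
By Lemma~\ref{lem:odd}, $\psi_n$ is even in each variable. As it has compact support, we may normalize it so that $\max|\psi_n|/U=1$. Then $|F_n|\le CU^{p_n}$ by Theorem~\ref{thm:bound}.

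\medskip

\textbf{Step 1.} \emph{The limit of the eigenfunctions.} By Lemma~\ref{lem:lin}(b), along a subsequence, $\mu_n\to\mu\le p_*$ and $\psi_n\to\psi$ locally uniformly. The convergence is uniform in $\rn$, since $|\psi_n|\le U$. Lemma~\ref{lem:conv} applies to $v_n^{p_n}\psi_n$ and to $F_n$. It shows that $\int U^{p_*}\psi=0$ and that, with $F:=\mu U^{p_*-1}\psi$,
\[
F_n\to F\quad\text{in }L^1(\rn),\qquad I|F_n-F|\le o(1)\,U,\qquad I|F_n|\le CU.
\]
By \eqref{GI}, $\|\psi_n-IF_n\|_\infty\le C\sup_{\rn\setminus\Omega_n}U\to0$, so $\psi=IF$. Moreover, $\psi\not\equiv0$. Otherwise $F\equiv0$ and $|\psi_n|\le I|F_n|\le o(1)\,U$, against the normalization.

Since $\psi$ is even in each variable, Lemma~\ref{lem:bubble}(b) shows that $\mu=p_*$ and that $\psi$ is a nonzero multiple of $Z$. Dividing every $\psi_n$ and $F_n$ by the same constant and using \eqref{Z}, we may assume that
\begin{equation}\label{lim}
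\psi_n\to Z\quad\text{uniformly in }\rn,\qquad\int F_n\to-\frac{N-2s}2\int U^{p_*}.
\end{equation}

\medskip

\textbf{Step 2.} \emph{Two signs.} Let $\alpha_n:=\frac{2s}{p_n-1}$ and $w_n:=\alpha_nv_n+x\cdot\nabla v_n\in L^1(\rn)$. We claim that, for large $n$,
\begin{equation}\label{signs}
\int v_n^{p_n}w_n>0\qquad\text{and}\qquad\int v_n^{p_n-1}w_n\psi_n>0.
\end{equation}
The first integral equals $\big(\frac{2s}{p_n-1}-\frac N{p_n+1}\big)\int v_n^{p_n+1}$, which is positive because $p_n<p_*$. For the second, note that
\[
p_nv_n^{p_n-1}w_n=\alpha_np_nv_n^{p_n}+x\cdot\nabla(v_n^{p_n}).
\]
The last term is nonpositive and has integral $-N\int v_n^{p_n}$. So, by Theorem~\ref{thm:bound}, these functions are bounded in $L^1(\rn)$. Since $\alpha_np_n\to\frac{N+2s}2$, they converge in the sense of distributions to $\cA(U^{p_*})=p_*U^{p_*-1}Z$. As $\psi_n\to Z$ uniformly and $Z$ is continuous and vanishes at infinity, the second integral in \eqref{signs} tends to $\int U^{p_*-1}Z^2>0$.

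\medskip

\textbf{Step 3.} \emph{Comparison with dilations.} Let $\kappa:=\frac{N-2s}4$ and
\[
\zeta_n:=\psi_n+\kappa v_n,\qquad E_n:=F_n+\kappa v_n^{p_n},\qquad\text{so that}\quad\zeta_n=G_nE_n.
\]
The function $E_n$ vanishes outside $\Omega_n$. By Lemma~\ref{lem:conv} and \eqref{lim}, $|E_n|\le C\omega$ and $\int E_n\to-\kappa\int U^{p_*}<0$. Hence, by Lemma~\ref{lem:harnack}, for all large $n$,
\begin{equation}\label{bE}
\int bE_n\le b(0)\left(\int E_n+CL_n^{-s}\right)\le0
\end{equation}
for every bounded continuous $b\ge0$ on $\rn$ which is $s$-harmonic in $\Omega_n$. Fix one $n$ for which \eqref{signs} and \eqref{bE} hold, and drop it from the notation where convenient.

For $0<t\le1$, the dilation $v^{(t)}(x):=t^\alpha v(tx)$ solves $(-\Delta)^sv^{(t)}=(v^{(t)})^p$ in $t^{-1}\Omega_n\supset\Omega_n$. Therefore
\[
b_t:=v^{(t)}-G_n\big((v^{(t)})^p\big)
\]
is bounded, continuous, and $s$-harmonic in $\Omega_n$. Outside $\Omega_n$ it equals $v^{(t)}\ge0$, so $b_t\ge0$ everywhere. By the symmetry of $G_n$ and \eqref{bE},
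\[
\beta(t):=\int\left(v^{(t)}E-(v^{(t)})^p\zeta\right)=\int b_tE\le0\quad\text{for }0<t\le1,\qquad\beta(1)=0.
\]
The functions $v$ and $v^p$ belong to $W^{1,1}(\rn)$ and have compact support, while $E$ and $\zeta$ are bounded. So $\beta$ is differentiable, and the last display forces $\beta'(1)\ge0$. However, by \eqref{signs} and $\mu_n\le p$,
\[
\beta'(1)=\int w\left(E-pv^{p-1}\zeta\right)=(\mu_n-p)\int v^{p-1}w\,\psi_n-\kappa(p-1)\int v^pw<0.
\]
This contradiction proves the theorem.
\end{proof}

\subsection{Uniqueness and nondegeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $u$ solve \eqref{P}, and let $\varphi\in\cH^s_0(\Omega)$ solve \eqref{eig} with $\mu=p$. Then $\int u^p\varphi=[u,\varphi]_s=p\int u^p\varphi$, so $\int u^p\varphi=0$. Since $\|\varphi\|^2=p\int u^{p-1}\varphi^2$ and $\mu_2(u)>p$, we get $\varphi=0$. Thus every solution is nondegenerate.

To count the solutions, let $A:\cH^s_0(\Omega)\to\cH^s_0(\Omega)$ be the gradient of the convex functional $J(w):=\frac1{p+1}\int|w|^{p+1}$, that is,
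\[
[A(w),\phi]_s=\int|w|^{p-1}w\,\phi\qquad\text{for all }\phi\in\cH^s_0(\Omega).
\]
As $1<p<p_*$, the map $A$ is compact and of class $C^1$. By the weak maximum principle, it preserves nonnegativity. Define
\[
T(w):=\frac{A(w)}{\|A(w)\|}\quad\text{for }w\ne0,\qquad S:=\{w\in\cH^s_0(\Omega):w\ge0,\ \|w\|=1\}.
\]
The set $S$ is closed, nonempty, and path connected, and $T(S)\subset S$. By homogeneity and Lemma~\ref{lem:lin}(a), $u\mapsto u/\|u\|$ is a bijection from the solutions of \eqref{P} onto the fixed points of $T$ in $S$.

\medskip

\textbf{Step 1.} \emph{Every fixed point is attracting.} Let $\bar w=u/\|u\|$, where $u$ solves \eqref{P}, and let $\Pi$ be the orthogonal projection onto $u^\perp=\{\phi:\int u^p\phi=0\}$. Since $A(u)=u$ and $T$ is homogeneous of degree zero,
\[
T'(\bar w)=\|u\|\,T'(u)=\Pi A'(u),\qquad\text{where}\quad[A'(u)\phi,\eta]_s=p\int u^{p-1}\phi\,\eta.
\]
The operator $A'(u)$ is self-adjoint and nonnegative, and $A'(u)u=pu$. By \eqref{mu2}, $T'(\bar w)$ therefore has norm $p/\mu_2(u)<1$. So all orbits of $T$ starting in some neighborhood of $\bar w$ converge to $\bar w$. By the continuity of $T$, the basin $\{w\in S:T^k(w)\to\bar w\}$ is open in $S$.

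\medskip

\textbf{Step 2.} \emph{Every orbit converges.} Let $w_0\in S$ and $w_{k+1}:=T(w_k)$. By convexity,
\[
J(w_{k+1})-J(w_k)\ge[A(w_k),w_{k+1}-w_k]_s=\tfrac12\|A(w_k)\|\,\|w_{k+1}-w_k\|^2.
\]
Thus $J(w_k)$ is nondecreasing, and $\|A(w_k)\|\ge[A(w_k),w_k]_s\ge(p+1)J(w_0)>0$. As $J$ is bounded on $S$, it follows that $w_{k+1}-w_k\to0$. Since $A$ is compact, a subsequence of $w_{k+1}=A(w_k)/\|A(w_k)\|$ converges to some $\bar w\in S$. Along it, $w_k\to\bar w$ as well, so $T(\bar w)=\bar w$. By Step 1, the whole orbit converges to $\bar w$.

\medskip

The connected set $S$ is therefore the disjoint union of the basins of the fixed points, each of which is open and nonempty. Hence there is exactly one fixed point, and \eqref{P} has exactly one solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_0$ from Theorem~\ref{thm:gap}, and apply Theorem~\ref{thm:crit} to each $p\in(p_0,p_*)$.
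\end{proof}

\begin{remark}
The proof also shows that, for $p\in(p_0,p_*)$, the solution $u$ has Morse index one, and that the iteration $w_{k+1}=T(w_k)$ converges to $u/\|u\|$ from every nonnegative nonzero $w_0\in\cH^s_0(\Omega)$.
\end{remark}

\end{document}
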